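\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\ED}{\mathsf{ed}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\op}{\mathtt{op}}
\newcommand{\ord}{\mathtt{ord}}

\title{Tight Sensitivity Bounds for Lex-parse at Every Parse Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One edit, or a change of the alphabet ordering, can multiply the size $v$ of the lex-parse of a length-$n$ string by $\Theta(\log n)$ [Nakashima et al., 2024].
The known examples start from constant $v$.
We determine the worst-case increase of $v$ for strings with $v\le m$, for all $m$ from an absolute constant up to $n$.
For one edit it is $\Theta(\min\{m\log n/\log m,\sqrt n\})$, on every alphabet with at least two letters.
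Hence the additive sensitivity is $\Theta(\sqrt n)$, and a logarithmic factor is possible only when $v$ is bounded.
We extend this to a tight bound for any number of edits on unrestricted alphabets.
For reordering an alphabet of size $\sigma$, the increase is $\Theta(m\log(2n/(m\log_\sigma n)))$ until it saturates at $\Theta(n/\log_\sigma n)$.
\end{abstract}

\section{Introduction}
Lex-parse~\cite{NOP} is a dictionary compressor in which each phrase is copied from the lexicographically preceding suffix of the text.
Its number $v$ of phrases is a standard measure of repetitiveness.
The \emph{sensitivity} of such a measure~\cite{AFI} is the largest increase that a small change of the input can cause, taken either as a ratio (multiplicative) or as a difference (additive).

Nakashima, K\"oppl, Funakoshi, Inenaga and Bannai~\cite{NKFIB} proved that the multiplicative sensitivity of $v$ on strings of length $n$ is $\Theta(\log n)$, both for single edits and for changes of the alphabet ordering.
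Their lower bounds start from Fibonacci words with four phrases.
For strings with at most $m$ phrases, their arguments place the worst-case increase between $\Omega(\log n)$ and $O(m\log(2n/m))$.
In particular, they leave the additive sensitivity anywhere between logarithmic and linear.
To our knowledge, no better bounds for these operations have appeared since.

This paper closes these gaps.
First, the largest increase caused by one substitution, insertion or deletion is
\[
 \Theta\Bigl(\min\Bigl\{\frac{m\log n}{\log m},\ \sqrt n\Bigr\}\Bigr),
\]
already on a binary alphabet.
Thus the factor $O(\log n)$ of~\cite{NKFIB} improves to $O(\log n/\log v)$.
The factor is bounded when $v\ge n^{\epsilon}$ for a fixed $\epsilon>0$, and it tends to $1$ when $v/\sqrt n\to\infty$.
Second, for any number $k\le n$ of edits, the largest increase on unrestricted alphabets has order
\begin{equation}\label{eq:psi}
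 \Psi(n,m,k)=\min\Bigl\{\nu\,\frac{\log(2n/\mu)}{\log(2\nu/\mu)},\ \sqrt{kn}\Bigr\},
 \qquad \mu=\min\{m,k\},\quad \nu=\max\{m,k\}.
\end{equation}
Third, reordering an alphabet of size $\sigma$ can have a much larger effect than one edit.
With $n_\sigma=n/\log_\sigma n$, the largest increase is $\Theta(m\log(2n_\sigma/m))$ for $m\le n_\sigma$, and $\Theta(n_\sigma)$ for larger $m$.

The upper bound of~\cite{NKFIB} passes through bidirectional macro schemes.
We instead compare the original and the edited string with a third string, in which their common segments are followed by large separators.
Our main lower bounds for edits use codings of a circle rotation.
The lower bound for alphabet orderings amplifies the example of~\cite{NKFIB}.
We do not determine the leading constants, or the effect of a growing number of edits on a fixed alphabet.

\vspace*{0.25cm}

\noindent{\bf Related work.}
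The additive edit sensitivity of smallest string attractors and of smallest bidirectional schemes is $\Theta(\sqrt n)$.
The lower bounds are due to Akagi et al.~\cite{AFI} and the upper bounds to Fujie et al.~\cite{FSNI}, who also obtained $\Theta(n^{2/3})$ for the LZ77 size $z$.
Bathie et al.~\cite{BHLZ} and Inenaga~\cite{Ine} showed that LZ77 has at most $3z+O(k)$ phrases after $k$ edits.
For lex-parse, Bannai et al.~\cite{Rev} determined the sensitivity to string reversal, and Shibata and Fujie~\cite{SF} showed that $v/z$ can be $\Theta(\log n)$.
Giuliani et al.~\cite{GILRSU} asked whether one edit can multiply a non-constant number of Burrows--Wheeler runs by $\Omega(\log n)$.
Our first result answers the corresponding question for lex-parse in the negative.

\section{Preliminaries}

\subsection*{Strings}
We write $w[i]$ for the letter of $w$ at position $i$, and $w[i..]$ for the suffix starting there.
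An order $\prec$ on the alphabet extends to the lexicographic order, in which a proper prefix precedes its extensions.
An occurrence of a non-empty substring is identified with its interval of positions.
Edit distance is denoted by $\ED$.
Logarithms have base $2$ unless another base is shown.
All hidden constants are absolute, and $m_0$ is a sufficiently large absolute constant.

\subsection*{Lex-parse}
The lex-parse of $w$ is built from left to right.
Suppose that the next phrase starts at $i$.
Let $\ell$ be the length of the longest common prefix of $w[i..]$ and its lexicographic predecessor among the suffixes of $w$, with $\ell=0$ if there is no predecessor.
The phrase has length $\max\{1,\ell\}$, and it is \emph{explicit} if $\ell=0$.
There is one explicit phrase for each distinct letter of $w$.
The number of phrases is $v(w)$, or $v(w,\prec)$ if the order needs to be named.

An occurrence of a string $x$ in $w$ is \emph{leading} if it starts the smallest suffix of $w$ that has $x$ as a prefix.
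Distinct leading intervals therefore spell distinct strings.
Let $j_1<\dots<j_v$ be the phrase starts of the lex-parse under discussion.
Whenever the indices exist, we put
\[
 I_t=[j_t,j_{t+1}],\qquad \ell_t=j_{t+1}-j_t,\qquad \Delta_t=j_{t+2}-j_t .
\]
So $I_t$ is the $t$-th phrase together with the following letter.
The next lemma collects elementary facts, including the optimality of the greedy parse~\cite{NOP}.

\begin{lemma}\label{lem:basic}
The following hold for every non-empty string $w$.
\begin{enumerate}
\item An interval that contains a leading interval is leading.
\item Every $I_t$ is leading, and no non-explicit phrase is leading.
\item A leading interval $[i,j]$ contains a phrase start, which can be chosen in $(i,j]$ if $i<j$.
Hence $w$ has at most $v(w)$ pairwise disjoint leading intervals, and at most $\ell\, v(w)$ distinct substrings of length $\ell$.
\item A parsing of $w$ into single letters and non-leading intervals has at least $v(w)$ parts.
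\end{enumerate}
\end{lemma}
\begin{proof}
Deleting a common prefix of two strings preserves their order.
So every subinterval of a non-leading interval is non-leading, which is (1).
Among all smaller suffixes, the predecessor has the longest common prefix with a given suffix, which gives (2).
By (1) and (2), no leading interval lies within a phrase of length at least two, which gives (3).
By (1) and (2) again, a parsing as in (4) has a part starting in each $(j_t,j_{t+1}]$, in addition to its first part.
\end{proof}

A run of $e\ge2$ equal letters contains two occurrences of the run of length $e-1$, and one of them is non-leading.
So a run costs at most two parts in Lemma~\ref{lem:basic}(4).

\begin{lemma}\label{lem:sum}
Let $u_1,\dots,u_q$ have pairwise disjoint alphabets.
Suppose either that the letters of each $u_i$ are larger than those of $u_{i+1}$, or that the last letter of each $u_i$ occurs only once.
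Then $v(u_1\cdots u_q)=\sum_i v(u_i)$.
\end{lemma}
\begin{proof}
Two suffixes with the same first letter start in the same $u_i$.
Their order and their longest common prefix are the same as in $u_i$ alone.
\end{proof}

\subsection*{Fibonacci words}
Let $F_1=\mathtt b$, $F_2=\mathtt a$, $F_\kappa=F_{\kappa-1}F_{\kappa-2}$, and $f_\kappa=|F_\kappa|$.

\begin{lemma}[\cite{NOP,NKFIB}]\label{lem:fib}
For even $\kappa\ge6$, we have $v(F_\kappa)=4$ if $\mathtt a\prec\mathtt b$, and $v(F_\kappa)=\kappa/2+1$ if $\mathtt b\prec\mathtt a$.
\end{lemma}

We also need the classical fact that the Fibonacci rotation is evenly distributed.
Arcs and distances in the next lemma refer to the circle $\mathbb R/N\mathbb Z$.

\begin{lemma}\label{lem:rot}
Let $N=f_\kappa$ and $\alpha=f_{\kappa-1}$ with $\kappa\ge3$, and let $x_t=t\alpha\bmod N$.
For every integer $1\le h\le N/2$ and every $t$:
\begin{enumerate}
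\item $x_t$ and $x_{t+h}$ are at distance at least $N/(6h)$;
\item every closed arc of length $8N/h$ contains one of $x_t,\dots,x_{t+h-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an integer $c$ such that $e=h\alpha-cN$ satisfies $|e|\le N/2$.
Cassini's identity $\alpha^2+\alpha N-N^2=\pm1$ gives
\[
 N^2(c^2+ch-h^2)=\pm h^2+e^2-eh(2\alpha+N).
\]
The integer $c^2+ch-h^2$ is non-zero because $\sqrt5$ is irrational.
Thus $N^2\le N^2/2+3hN|e|$.

(2) By Dirichlet's approximation theorem, $|q\alpha-cN|\le N/h$ for some coprime $c,q$ with $1\le q\le h$.
By (1), $q\ge h/6$.
For $0\le i<q$, the point $i\alpha$ is within $N/h$ of $icN/q$, and the latter points run through all multiples of $N/q$ on the circle.
So every closed arc of length $N/q+2N/h\le8N/h$ contains one of $x_0,\dots,x_{q-1}$.
Now rotate by $x_t$.
\end{proof}

\subsection*{Sensitivity of lex-parse}
Let $\Sigma$ be an ordered alphabet of size $\sigma\ge2$, and let $\op\in\{\mathtt{sub},\mathtt{ins},\mathtt{del}\}$.
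Define
\begin{align*}
\AS^\sigma_{\op}(n,m)&=\max\{v(w')-v(w)\mid w\in\Sigma^n,\ v(w)\le m,\ w'\in\Sigma^*\text{ arises from $w$ by one }\op\},\\
\AS_k(n,m)&=\max\{v(w')-v(w)\mid |w|=n,\ v(w)\le m,\ \ED(w,w')\le k\},\\
\AS^\sigma_{\ord}(n,m)&=\max\{v(w,\prec_2)-v(w,\prec_1)\mid w\in\Sigma^n,\ v(w,\prec_1)\le m\}.
\end{align*}
The alphabet is unrestricted in the second line.
In the third, $\prec_1$ and $\prec_2$ range over all orders on $\Sigma$.
Taking $m=n$ gives the usual additive sensitivities.
We keep the notation $n_\sigma=n/\log_\sigma n$ and the function $\Psi$ of~\eqref{eq:psi}.

\section{Upper bounds}
This section proves the following two theorems.

\begin{theorem}\label{thm:ub}
For $2\le m\le n$ and $1\le k\le n$, we have $\AS_k(n,m)\in O(\Psi(n,m,k))$.
In particular, $\AS^\sigma_\op(n,m)\in O(\min\{m\log n/\log m,\sqrt n\})$.
\end{theorem}

\begin{theorem}\label{thm:ubord}
Let $2\le\sigma\le n$.
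Then $\AS^\sigma_\ord(n,m)\in O(m\log(2n_\sigma/m))$ for $2\le m\le n_\sigma$, and $\AS^\sigma_\ord(n,n)\in O(n_\sigma)$.
\end{theorem}

Theorem~\ref{thm:ubord} can also be derived from known bounds on run-length grammars~\cite{NOP,KNO}.
We include a short direct proof.

\subsection*{Segments and tails}
Fix $w$ and $w'$ with $|w|=n$ and $\ED(w,w')\le k$.
An optimal alignment has at most $k+1$ maximal blocks of matched letters.
Subdivide them into \emph{segments} $L_1,\dots,L_K$ of length at most $\Lambda=\lceil n/k\rceil$, with $K\le2k+1$.
In each of $w$ and $w'$, at most $k$ positions lie outside the segments.
Let
\[
 U=L_1\#_1L_2\#_2\cdots L_K\#_K,
\]
where the separators $\#_i$ are distinct new letters, larger than all letters of $w$ and $w'$.

We identify the positions of each segment in $w$, $w'$ and $U$.
A position or interval is \emph{inner} if it lies in one segment.
The \emph{tail} $\tau(i)$ of an inner position $i$ is the suffix of its segment that starts at $i$.
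Other positions have the empty tail.
For inner $i$, let $\phi(i)$ be the start of the leading occurrence of $\tau(i)$ in $U$.

\begin{lemma}\label{lem:tail}
Let $X\in\{w,w'\}$.
Suppose that $x$ has an inner occurrence at $i$, and that its leading occurrence in $U$ starts at $j$.
If $X[i..]\preceq X[j..]$, then $\phi(i)=j$.
\end{lemma}
\begin{proof}
The occurrence at $j$ is inner, since $x$ contains no separator.
We claim that $\tau(i)$ occurs at $j$ in $U$.
This is clear if $i=j$.
Otherwise $U[j..]\prec U[i..]$, and these suffixes have a first mismatch $U[j+\ell]\prec U[i+\ell]$ with no separator before it.
If $U[i+\ell]$ were not a separator, then $U[j+\ell]$ would not be one either, and the same mismatch would give $X[j..]\prec X[i..]$.
So $\ell=|\tau(i)|$, as claimed.
The occurrence of $\tau(i)$ at $j$ contains the leading occurrence of $x$, so it is leading.
\end{proof}

Consider the lex-parse of $U$ or of $w'$.
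Call an index $t$ \emph{regular} if $j_{t+2}$ exists and $[j_t,j_{t+2}]$ is inner.
A \emph{break} is a pair of adjacent positions that do not lie in a common segment.
Each of our three strings has $O(k)$ breaks, and a break lies in at most two intervals $[j_t,j_{t+2}]$.
So all but $O(k)$ indices are regular.
Note that $k\le\sqrt{kn}$.

\begin{lemma}\label{lem:short}
Let $T$ be a set of regular indices.
Suppose that there is an injective map $t\mapsto i_t$ from $T$ to the positions of $w$ with $|\tau(i_t)|\le\Delta_t$.
Then $|T|\in O(\sqrt{kn})$.
\end{lemma}
\begin{proof}
Let $h=\sqrt{n/k}$.
Since $\sum_{t\in T}\Delta_t\le2n$, at most $2n/h$ indices have $\Delta_t>h$.
The others are mapped to positions whose tails have length at most $h$, and there are at most $k+Kh$ such positions.
\end{proof}

\subsection*{From $w$ to $U$}
We show that introducing the separators is cheap, both additively and multiplicatively.

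\begin{lemma}\label{lem:cutadd}
$v(U)\le v(w)+O(\sqrt{kn})$.
\end{lemma}
\begin{proof}
Let $t$ be a regular index of $U$, and let $x$ be the string spelled by $I_t$.
Consider the occurrences of $x$ in $w$ whose suffixes are at most $w[j_t..]$.

\emph{Case 1: one of them is not inner.}
Among the non-inner ones, let $i$ start the one with the largest suffix.
Then $|\tau(i)|<|x|\le\Delta_t$.
The lexicographic successor $w[i'..]$ of $w[i..]$ is at most $w[j_t..]$, so it starts with $x$.
This occurrence is inner by the choice of $i$.
Lemma~\ref{lem:tail} gives $\phi(i')=j_t$, so $i$ determines $t$.
By Lemma~\ref{lem:short}, this case covers $O(\sqrt{kn})$ indices.

In the remaining cases the leading occurrence of $x$ in $w$ is inner.
Let $i$ be its start.
Then $\phi(i)=j_t$ by Lemma~\ref{lem:tail}.

\emph{Case 2: $|\tau(i)|\le\Delta_t$.}
Again $i$ determines $t$, so this case covers $O(\sqrt{kn})$ indices.

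\emph{Case 3: $|\tau(i)|>\Delta_t$.}
By Lemma~\ref{lem:basic}(3), a phrase of $w$ starts at $b=i+o$ for some $0<o\le\ell_t$.
The string $\tau(b)$ occurs in $U$ at $j_t+o$, and this occurrence contains $I_{t+1}$.
Hence it is leading, and $\phi(b)=j_t+o\in(j_t,j_{t+1}]$.
So $b$ determines $t$, and this case covers at most $v(w)$ indices.
\end{proof}

\begin{lemma}\label{lem:cutmul}
$v(U)\le4v(w)+O(k)$.
\end{lemma}
\begin{proof}
We refine the lex-parse of $w$ into \emph{pieces} in three steps.
Each piece of length at least two will have a \emph{source}, that is, an occurrence of the same string that starts a smaller suffix of $w$.
Splitting a piece and its source at the same offset preserves this property.

\emph{Step 1: limiting the overlap of sources.}
Give each phrase of length at least two the source at its lexicographic predecessor.
These sources have distinct starts, and we sort the phrases by them.
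Consider two phrases that are consecutive in this order, with starts $p,p'$, lengths $\ell,\ell'$ and source starts $a<a'$.
If $a'<a+\ell$, split the first phrase at $p^*=p+a'-a$, and let $y$ be its right part.
Both $w[a'..]$ and the larger suffix $w[p^*..]$ start with $y$.
Now $w[p'..]$ is the successor of $w[a'..]$, and $p'\ne p^*$ because $p^*$ is not a phrase start.
Hence
\[
 w[a'..]\prec w[p'..]\prec w[p^*..].
\]
So $y$ occurs at $p'$ and $|y|\le\ell'$.
Use this prefix of the second phrase as the source of $y$.
After doing this for all consecutive pairs, we have at most $2v(w)$ pieces.
What remains of the old sources is pairwise disjoint, and so are the new sources.

\emph{Step 2: avoiding breaks.}
Each break of $w$ lies in at most one piece and at most two sources.
After $O(k)$ further splits, all pieces of length at least two are inner, and so are their sources.

\emph{Step 3: aligning $\phi$.}
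Take a piece of length $\ell\ge2$ starting at $p$, with source at $a$.
Call an offset $0\le o<\ell$ \emph{good} if $\phi(p+o)=\phi(a+o)$.
We claim that the good offsets form an interval.
If there is a good offset, then one of $\tau(p),\tau(a)$ is a prefix of the other.
So we can write $\{e,e'\}=\{p,a\}$ and $\tau(e'+o)=\tau(e+o)Z$, with the same string $Z$ for all offsets.
Let $C_o$ be the suffix of $U$ that follows the leading occurrence of $\tau(e+o)$.
By Lemma~\ref{lem:basic}(1), the offset $o$ is good if and only if $Z$ is a prefix of $C_o$.
Moreover, $C_o$ is the smallest suffix of $U$ preceded by $\tau(e+o)$, so $C_0\succeq C_1\succeq\cdots$.
The strings with prefix $Z$ form a lexicographic interval, and the claim follows.

Split each piece after its last good offset, if it has one.
There are now at most $4v(w)+O(k)$ pieces.
Within a piece, every offset after a good offset is good.

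\emph{Charging.}
Let $t$ be a regular index of $U$, and let $I_t$ spell $x$.
Call an inner occurrence of $x$ at $i$ \emph{faithful} if $\phi(i+o)=j_t+o$ for all $0\le o\le\ell_t$.
The occurrence at $j_t$ is faithful, because the tail of each of its positions covers $I_{t+1}$.
Let $i$ start the faithful occurrence with the smallest suffix in $w$.

Suppose that no piece starts in $(i,i+\ell_t]$.
Then this occurrence lies in one piece.
The source of that piece contains a corresponding inner occurrence at some $i'$ with $w[i'..]\prec w[i..]\preceq w[j_t..]$.
By Lemma~\ref{lem:tail}, $\phi(i')=j_t=\phi(i)$.
By Step~3, $\phi(i'+o)=\phi(i+o)$ for all $0\le o\le\ell_t$.
So the occurrence at $i'$ is faithful, contrary to the choice of $i$.

Thus some piece starts at a position $b\in(i,i+\ell_t]$.
Since $\phi(b)\in(j_t,j_{t+1}]$, this piece determines $t$.
So there are no more regular indices than pieces.
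\end{proof}

\subsection*{From $U$ to $w'$}
Removing the separators can cost more than a constant factor, because one phrase start of $U$ may account for several phrases of $w'$.
We show that each repeated use forces a long phrase.

\begin{lemma}\label{lem:glue}
We have $v(w')\le v(U)+O(\sqrt{kn})$.
Moreover, for every real $M\ge2$,
\[
 v(w')\le v(U)\,(1+\log_M\Lambda)+O\bigl(kM\log(2\Lambda)\bigr).
\]
\end{lemma}
\begin{proof}
Let $t$ be a regular index of $w'$, and let $I_t$ spell $x$.
Since $I_t$ is leading in $w'$, Lemma~\ref{lem:tail} shows that the leading occurrence of $x$ in $U$ starts at $\phi(j_t)$.
It contains a phrase start $b_t=\phi(j_t)+o$ of $U$ with $0<o\le\ell_t$.
Put $c_t=j_t+o$ and $r_t=|\tau(c_t)|$.
The positions $c_t\in(j_t,j_{t+1}]$ are distinct, and $\tau(c_t)$ is a prefix of $U[b_t..]$.

Group the regular indices by the value of $b_t$.
This gives at most $v(U)$ classes.
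Sort each class by non-decreasing $r_t$, and let $t^-$ denote the element just before $t$ in its class, if there is one.
Then $\tau(c_{t^-})$ is a prefix of $\tau(c_t)$.
Its occurrence at $c_{t^-}$ is leading in $w'$, since it contains $I_{t^-+1}$.
So its occurrence at $c_t$ is not leading, and cannot contain $I_{t+1}$.
Therefore
\begin{equation}\label{eq:key}
 r_{t^-}\le j_{t+2}-c_t\le\Delta_t .
\end{equation}
The map $t\mapsto c_{t^-}$ is injective.
By Lemma~\ref{lem:short}, only $O(\sqrt{kn})$ regular indices are not first in their class.
This proves the first bound.

For the second bound, each class has at most $\log_M\Lambda$ indices with $r_t>Mr_{t^-}$.
To count those with $r_t\le Mr_{t^-}$, give each inner position $i$ the weight $1/|\tau(i)|$.
The total weight is at most $K(1+\ln\Lambda)$.
By~\eqref{eq:key}, the interval $[c_t,j_{t+2})$ has at least $r_t/M$ positions, each of weight at least $1/r_t$.
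A position lies in at most two such intervals.
Hence there are at most $2MK(1+\ln\Lambda)$ such indices.
\end{proof}

\subsection*{Counting phrases by length}
When $k>m$, we use instead that $w$ has few distinct substrings.
The next lemma adapts the usual scale-by-scale count (cf.~\cite{RRRS,KNP}) to a string with many segments.

\begin{lemma}\label{lem:scale}
Suppose that $v(w)\le m$ under some order, and let $M\ge2$.
Consider the lex-parse of $w'$ under any order.
After discarding $O(k(1+\log_M\Lambda))$ indices, at most $9mM^2$ indices satisfy $\ell\le\ell_t<2\ell$, for each integer $\ell\ge1$.
\end{lemma}
\begin{proof}
Discard the last index and the $O(k)$ indices for which $I_t$ is not inner.
For the others, the left and right \emph{margins} are the numbers of positions of the segment before and after $I_t$.
Discard $t$ if one of its margins is less than $\ell_t/M$.
If the left margin is $e<\ell_t/M$, then later indices in the same segment have left margin at least $e+\ell_t\ge\max\{1,Me\}$.
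So this happens at most $2+\log_M\Lambda$ times per segment.
The right margin is symmetric.

For a remaining index with $\ell\le\ell_t<2\ell$, extend $I_t$ on each side by any number of positions from $0$ to $\lfloor\ell/M\rfloor$.
This gives at least $(\ell/M)^2$ inner leading intervals of length at most $3\ell$.
Different indices give different intervals, since their starts $j_t$ differ by at least $\ell$.
These intervals spell distinct substrings of $w$.
By Lemma~\ref{lem:basic}(3), there are at most $9m\ell^2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $v(w)\le m$.
Lemmas~\ref{lem:cutadd} and~\ref{lem:glue} give $v(w')-v(w)\in O(\sqrt{kn})$.

If $k\le m$, then $v(U)\in O(m)$ by Lemma~\ref{lem:cutmul}.
Apply Lemma~\ref{lem:glue} with $M=2\sqrt{m/k}$.
We have $\log M\in\Theta(\log(2m/k))$, $kM\in O(m/\log(2m/k))$ and $\Lambda\le2n/k$.
Since $m\le n$, it follows that $v(w')\in O(m\log(2n/k)/\log(2m/k))$.

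If $k>m$, apply Lemma~\ref{lem:scale} with $M=2(k/m)^{1/4}$, and sum over the powers of two $\ell\le\Lambda$.
Since $mM^2\in O(k/\log(2k/m))$, we get
\[
 v(w')\in O\Bigl(k+k\,\frac{\log(2n/k)}{\log(2k/m)}\Bigr)\subseteq O\Bigl(k\,\frac{\log(2n/m)}{\log(2k/m)}\Bigr).\qedhere
\]
\end{proof}

The proof does not require the segments to appear in the same order in $w$ and $w'$.
So the bound for one edit also holds for cyclic rotations.

\begin{proof}[Proof of Theorem~\ref{thm:ubord}]
Consider the lex-parse of $w$ under $\prec_2$.
The intervals $I_t$ spell distinct strings, so at most $2\sqrt n$ of them have length at most $\frac12\log_\sigma n$.
All others have $\ell_t>\frac14\log_\sigma n$.
This gives the bound $O(n_\sigma)$.

Next apply Lemma~\ref{lem:scale} with $w'=w$, $k=1$ and $M=2$.
Apart from $O(\log n)$ indices, each range $[\ell,2\ell)$ contains $O(m)$ of the lengths $\ell_t$.
If $m<\sqrt n$, the resulting bound $O(m\log n)$ suffices, as $n_\sigma\ge n/\log n$.
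If $m\ge\sqrt n$, all but $O(m)$ of the lengths lie between $\frac14\log_\sigma n$ and $n/m$.
These are covered by $O(\log(2n_\sigma/m))$ ranges.
\end{proof}

\section{Lower bounds for edit operations}
We now show that Theorem~\ref{thm:ub} is tight.

\begin{theorem}\label{thm:lb}
For $\sigma\ge2$, $m_0\le m\le n$ and each $\op\in\{\mathtt{sub},\mathtt{ins},\mathtt{del}\}$, we have
$\AS^\sigma_\op(n,m)\in\Omega(\min\{m\log n/\log m,\sqrt n\})$.
\end{theorem}

\begin{theorem}\label{thm:lbk}
For $m_0\le m\le n$ and $1\le k\le n$, we have $\AS_k(n,m)\in\Omega(\Psi(n,m,k))$.
\end{theorem}

We use three constructions.
In the first, one edit creates $\Omega(s)$ phrases in a string of length $O(s^2)$.
The other two create $s$ phrases on each of $d$ length scales.
One does so with a single edit to a string with $O(s)$ phrases, and the other with $s$ edits to a string with $O(1)$ phrases.

\subsection*{Editing a shared source}
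As in lower bounds of Akagi et al.~\cite{AFI}, we edit a header from which many blocks are copied.

\begin{lemma}\label{lem:header}
Let $s\ge2$ and $n\ge3s^2+9s+3$.
There is $w\in\{0,1\}^n$ with $v(w)\le s+7$ such that one edit of any prescribed type gives a binary string $w'$ with $v(w')\ge3s/2$.
\end{lemma}
\begin{proof}
Let $0\prec1$ and $Y_i=1^{s+i}\,01\,0^{2s+1-i}$.
Put
\[
 w=1^e\,01\,0^{3s}\;Y_1\cdots Y_s\;1,
\]
where $e\ge3s$ is chosen so that $|w|=n$.
Each block $Y_i$ is followed by $1$, and also occurs in the header $1^e\,01\,0^{3s}$ followed by $0$.
So the blocks are non-leading, and $v(w)\le s+7$ by Lemma~\ref{lem:basic}(4).

Replace the first $0$ by $1$, or delete it, or insert another $0$ beside it.
Afterwards $1010$ occurs only at the centres of the blocks.
Comparing run lengths shows that each of the $3s$ strings
\[
 Y_i,\qquad 0\,1^{s+i}\,0,\qquad 1\,0^{2s+1-i}\,1\qquad(1\le i\le s)
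\]
occurs exactly once in $w'$.
These occurrences are leading, so each has a phrase boundary in its interior.
A pair of adjacent positions lies in at most two of them.
Hence $v(w')\ge3s/2$.
\end{proof}

\subsection*{Codings of a rotation}
Fix integers $s,d\ge1$, and put $Q=20000s^2$.
Let $N=f_\kappa$ be the least Fibonacci number with $N\ge Q^{d+1}$, and take $\alpha$ and $x_t$ from Lemma~\ref{lem:rot}.
Let $B\subseteq\{0,\dots,N-1\}$ contain $0$ and $N-\alpha$.
We regard $B$ as an alphabet with its natural order, and define a string $u$, indexed from $0$, by
\[
 u[t]=\max\{b\in B\mid b\le x_t\}\qquad(0\le t<2sN).
\]
Its length is at most $4sQ^{d+1}$.
Put $g(t)=x_t-u[t]=\min_{b\in B}\bigl((x_t-b)\bmod N\bigr)$.
Because $N-\alpha\in B$,
\begin{equation}\label{eq:shift}
 u[t]=u[t']\quad\Longrightarrow\quad x_{t'+1}-x_{t+1}=x_{t'}-x_t .
\end{equation}
The suffixes of $u$ are sorted arithmetically, a phenomenon known for Fibonacci words~\cite{KI}.
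This makes the lex-parse small.

\begin{lemma}\label{lem:small}
$v(u)\le2|B|+1$.
\end{lemma}
\begin{proof}
If $x_t<x_{t'}$, then $u[t..]\prec u[t'..]$.
Indeed, by~\eqref{eq:shift} the difference persists up to the first mismatch, and $u[t'..]$ cannot end first since $x_{2sN}=0$.

The prefix of length $(2s-1)N$ is also a suffix, so it is non-leading.
Among the last $N$ positions, exactly $|B|$ have $g(t)=0$, including the first one.
Make these single letters.
Let $0<h<N$ satisfy $h\alpha\equiv1\pmod N$.
Each other position $t$ among the last $N$ has $x_{t-h}=x_t-1$ and $u[t-h]=u[t]$.
So the at most $|B|$ remaining intervals are non-leading, and Lemma~\ref{lem:basic}(4) applies.
\end{proof}

Let $P$ be a set of positions.
Obtain $u'$ from $u$ by replacing the letters at these positions with distinct new letters, smaller than all letters of $B$.
A \emph{record} is a non-empty interval $[t,p)$, disjoint from $P$, such that $p\in P$ and $g(t)<g(t')$ for all $t<t'<p$.

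\begin{lemma}\label{lem:record}
Let $[t,p)$ be a record, and let $2\le\lambda\le p-t$.
Suppose that no other record starting with the letter $u[t]$ has length in $[\lambda,p-t]$.
Then $[t,t+\lambda)$ is leading in $u'$.
\end{lemma}
\begin{proof}
Let $t'\ne t$ start another occurrence, and let $\ell\ge\lambda$ be the length of the longest common prefix of $u'[t..]$ and $u'[t'..]$.
This prefix contains no new letter, so $\ell\le p-t$.
Put $e=x_{t'}-x_t$.
By~\eqref{eq:shift}, $x_{t'+o}=x_{t+o}+e$ for $0\le o\le\ell$, and $g(t'+o)=g(t+o)+e$ for $0\le o<\ell$.
Hence $g(t'+o)>g(t')\ge0$ for $0<o<\ell$.

It follows that $t'+\ell\notin P$, as otherwise $[t',t'+\ell)$ would be an excluded record.
Also $t'+\ell\ne2sN$, since $g(2sN-1)=0$ and $\ell\ge2$.
So $u'[t'+\ell]$ is a letter of $B$.
If $t+\ell=p$, this letter is larger than $u'[t+\ell]$.
If $t+\ell<p$, then
\[
 x_{t'+\ell}=u[t+\ell]+g(t+\ell)+e>u[t+\ell]+g(t')\ge u[t+\ell].
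\]
So $u[t'+\ell]\ge u[t+\ell]$, and these letters differ.
In both cases $u'[t..]\prec u'[t'..]$.
\end{proof}

We next arrange records on $d$ scales.
For $1\le i\le d$, put
\[
 \lambda_i=Q^i,\qquad R_i=102s\lambda_i,\qquad D_i=\frac{N}{6R_i},\qquad \eta_i=\frac{D_i}{4s}=\frac{N}{2448s^2\lambda_i}.
\]
Then $R_i\le N/2$, $D_i>\eta_i>8$ and $(s+1)\eta_i\le D_i/2$.
By Lemma~\ref{lem:rot}(1),
\begin{equation}\label{eq:sep}
 \text{$x_t$ and $x_{t'}$ are at distance at least $D_i$ whenever $0<|t-t'|\le R_i$.}
\end{equation}
Define windows of $\lambda_i$ consecutive integers by
\[
 W_{i,0}=(0,\lambda_i],\qquad W_{i,j}=\bigl((100s+2j-1)\lambda_i,\ (100s+2j)\lambda_i\bigr]\quad(1\le j\le s).
\]
For fixed $i$, they lie in $[1,R_i]$, and elements of different windows differ by more than $\lambda_i$.

\begin{lemma}\label{lem:nest}
There are integers $\theta_0,\dots,\theta_s$ and $r_{i,j}\in W_{i,j}$ such that, for $1\le i\le d$ and $0\le j\le s$,
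\[
 (s-j)\eta_i\ \le\ (\theta_j-r_{i,j}\alpha)\bmod N\ <\ (s-j+1)\eta_i .
\]
\end{lemma}
\begin{proof}
Fix $j$.
For a given $r_{i,j}$, the condition confines $\theta_j$ to a half-open arc of length $\eta_i$ with left end $r_{i,j}\alpha+(s-j)\eta_i$.
Choose $r_{1,j}\in W_{1,j}$ arbitrarily.
For $i\ge2$ we have $\eta_{i-1}-\eta_i=(Q-1)\eta_i>8N/\lambda_i$.
By Lemma~\ref{lem:rot}(2), we can choose $r_{i,j}\in W_{i,j}$ so that the $i$-th arc lies in the previous one.
The last arc has length greater than $1$, so it contains an integer.
\end{proof}

The two constructions use the numbers $\theta_j$ in different ways.
The first uses them to choose the alphabet, and the second to choose the edited positions.

\begin{lemma}\label{lem:oneedit}
There are $B$ and $P$ with $|B|\le s+3$ and $|P|=1$ such that $u'$ has $sd$ pairwise disjoint leading intervals that avoid $P$.
\end{lemma}
\begin{proof}
Let $b_j=(-1-\theta_j)\bmod N$ and $B=\{0,N-\alpha,b_0,\dots,b_s\}$.
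Let $P=\{p\}$, where $N\le p<2N$ and $x_p=N-1$.
Then $x_{p-r}-b_j\equiv\theta_j-r\alpha\pmod N$.

Fix $i$, and consider the points $x_{p-r}$ with $0\le r\le R_i$.
The arc $[b_j,b_j+D_i/2)$ contains the point with $r=r_{i,j}$, and by~\eqref{eq:sep} it contains no other.
In particular, the $b_j$ are distinct.
The arcs $[0,D_i/2)$ and $[N-\alpha,N-\alpha+D_i/2)$ contain none of the points.
This follows from~\eqref{eq:sep}, since $x_p$ and $x_{p-1}$ lie one unit before their left ends.

Thus $g(p-r)<D_i/2$ holds exactly for $r\in\{r_{i,0},\dots,r_{i,s}\}$.
At $p-r_{i,j}$ the letter is $b_j$, and the value of $g$ decreases strictly with $j$ by Lemma~\ref{lem:nest}.
So each $[p-r_{i,j},p)$ is a record.
There is no other record with length in $[\lambda_i,R_i]$, because $r_{i,0}\le\lambda_i$.
These records start with distinct letters.
By Lemma~\ref{lem:record}, the interval $[p-r_{i,j},\,p-r_{i,j}+\lambda_i)$ is leading for $1\le j\le s$.

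For fixed $i$ these intervals are disjoint, and their positions lie at distances in $(100s\lambda_i,R_i]$ from $p$.
These ranges of distances are disjoint for different $i$.
\end{proof}

\begin{lemma}\label{lem:manyedits}
For $B=\{0,N-\alpha\}$, there is $P$ with $|P|=s$ such that $v(u')\ge sd$.
\end{lemma}
\begin{proof}
For $1\le j\le s$, choose $p_j\in[(2j-1)N,2jN)$ with $x_{p_j}\equiv\theta_j\pmod N$.
Let $P=\{p_1,\dots,p_s\}$.
These positions are more than $N$ apart.

Fix $i$, and let $t=p_j-r_{i,j}$.
Then $x_t<D_i/2<N-\alpha$, so $u[t]=0$ and $g(t)=x_t$.
For $t<t'<p_j$, the value $g(t')$ equals $x_{t'}$ or $x_{t'+1}$.
Both exceed $x_t$ by~\eqref{eq:sep}.
So $[t,p_j)$ is a record.

It is the only record ending at $p_j$ that starts with $0$ and has length in $[100s\lambda_i,R_i]$.
Indeed, the start $t^*$ of any such record satisfies $x_{t^*}=g(t^*)\le g(t')\le x_{t'}$ for all $t'$ in the record.
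So $x_{t^*}\le8N/(100s\lambda_i)<N/(12s\lambda_i)$ by Lemma~\ref{lem:rot}(2).
Two such starts would be at most $2s\lambda_i$ positions apart, contradicting Lemma~\ref{lem:rot}(1).

For $j'\ne j$ we have $|r_{i,j'}-r_{i,j}|>\lambda_i$.
Hence Lemma~\ref{lem:record} applies to $[t,p_j)$ with $\lambda=r_{i,j}-\lambda_i$, and $[p_j-r_{i,j},\,p_j-\lambda_i)$ is leading.
These $sd$ intervals are pairwise disjoint, since $R_i<\lambda_{i+1}$ for $i<d$.
\end{proof}

\subsection*{Reducing the alphabet}
Let $\Sigma=\{0,\dots,\sigma-1\}$, let $A$ be an ordered alphabet, and put $h=\lceil\log_\sigma|A|\rceil$.
If the rank of $c\in A$, counted from $0$, has base-$\sigma$ digits $c_1\cdots c_h$, define
\[
 \code(c)=00101\,c_1 1\,c_2 1\cdots c_h 1 .
\]
The codewords have length $\rho=2h+5$.
We extend $\code$ to strings by concatenation.

\begin{lemma}\label{lem:code}
Let $y$ be a non-empty string whose set of letters is $A$, and let $w=1^e\,\code(y)$ with $e\ge0$.
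\begin{enumerate}
\item An interval of $y$ is leading if and only if its image in $w$ is leading.
This remains true if the orders of $A$ and $\Sigma$ are both reversed.
\item $v(w)\le20\,v(y)$.
\item Let $y'$ arise by replacing $y[p]$ with a new smallest letter.
Suppose that $y'$ has $J$ pairwise disjoint leading intervals avoiding $p$.
Then one edit of any prescribed type turns $w$ into a string $w'\in\Sigma^*$ with $v(w')\ge J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The string $00$ occurs in $w$ only at the starts of codewords.
So the occurrences of $\code(x)$ in $w$ are the images of the occurrences of $x$ in $y$.
The code preserves the order of suffixes, also when both orders are reversed.

(2) The images of the non-explicit phrases of $y$ are non-leading.
Cut each of the $|A|$ remaining codewords into chunks of length at most $\ell=\max\{1,\lfloor\frac12\log_\sigma|A|\rfloor\}$.
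Since $\rho\le15\ell$, at most $15|A|$ chunks are needed.
Split every leading chunk into single letters.
This changes nothing if $\ell=1$.
Otherwise there are at most $2\sigma^\ell\le2\sqrt{|A|}$ leading chunks, each with at most $\ell\le\sqrt{|A|}$ letters.
Lemma~\ref{lem:basic}(4) now gives $v(w)\le2+v(y)+17|A|\le20\,v(y)$.

(3) In the codeword of $y[p]$, change the prefix $00101$ to $00001$, $001001$ or $0001$.
These changes are a substitution, an insertion and a deletion, respectively.
Every occurrence of $00$ in the damaged block starts at most $\rho-2$ positions before another occurrence of $00$, or within the last $\rho-2$ positions of $w'$.
So no codeword starts in that block, and the occurrences of codewords in $w'$ are exactly the undamaged blocks.
Also, the damaged block is smaller than every codeword, by a mismatch within its first five letters.
It therefore acts as a new smallest letter in comparisons of suffixes that start at block boundaries.
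Hence the images of the $J$ intervals are leading in $w'$.
\end{proof}

\subsection*{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
It suffices to treat $\sigma=2$.
Put $d=\lfloor\frac12\log_mn\rfloor-2$.

If $d<360$, then $\log n/\log m\in O(1)$.
Lemma~\ref{lem:header} with $s=\lfloor\min\{m,\sqrt n\}/3\rfloor$ gives $v(w)\le m$ and an increase of at least $s/2-7$.
This is $\Omega(\min\{m,\sqrt n\})$, as required.

If $d\ge360$, take $u$ from Lemma~\ref{lem:oneedit} with $s=\lfloor m/200\rfloor$.
Since $Q\le m^2$, $4s\le m$ and $\rho\le m$, we have $|\code(u)|\le m^{2d+4}\le n$.
Let $w=1^e\,\code(u)$ have length $n$.
Lemmas~\ref{lem:small} and~\ref{lem:code}(2) give $v(w)\le20(2s+7)\le180s\le m$.
By Lemma~\ref{lem:code}(3), one edit of the prescribed type gives $v(w')\ge sd$.
The increase is at least $sd/2\in\Omega(m\log n/\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbk}]
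We concatenate $q$ examples of lengths $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$, with total length $n$.
Each example uses its own alphabet, including the letters introduced by edits.
Its letters are larger than those of all later examples.
By Lemma~\ref{lem:sum}, the numbers of phrases add up, both before and after the edits.

Suppose that $k\le m$.
Take $q=\min\{k,\lfloor m/m_0\rfloor\}\in\Theta(k)$ examples from Theorem~\ref{thm:lb}, each with at most $\lfloor m/q\rfloor\ge m_0$ phrases.
One edit in each gives a total increase of
\[
 \Omega\Bigl(q\min\Bigl\{\frac mq\cdot\frac{\log(n/q)}{\log(m/q)},\ \sqrt{n/q}\Bigr\}\Bigr)=\Omega(\Psi(n,m,k)).
\]

Suppose that $k>m$.
Put $q=\lfloor m/7\rfloor$ and $s=\lfloor k/q\rfloor\ge7$.
For each length $n'\ge s$, we give an example with at most $7$ phrases in which $s$ substitutions add $\Omega(s\log n'/\log s)$ phrases.
Let $d=\lfloor(\log_sn'-10)/8\rfloor$.
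If $d<2$, take a run of length $n'$ and substitute $s$ distinct new letters.
This adds at least $s-2$ phrases.
If $d\ge2$, take $u$ from Lemma~\ref{lem:manyedits}.
It has at most $5$ phrases and length at most $4sQ^{d+1}\le s^{8d+10}\le n'$.
Pad it in front with a run of a new largest letter.
The $s$ substitutions then add at least $sd-5$ phrases.
The total increase over the $q$ examples is $\Omega(k\log(2n/m)/\log(2k/m))$.
\end{proof}

\section{Lower bounds for alphabet ordering}
Finally, we match Theorem~\ref{thm:ubord}.
Reversing the order of the alphabet is enough.

\begin{theorem}\label{thm:lbord}
For $2\le\sigma\le n$ and $m_0\le m\le n_\sigma$, we have $\AS^\sigma_\ord(n,m)\in\Omega(m\log(2n_\sigma/m))$.
\end{theorem}

We first append a letter to the Fibonacci word, so that copies can be concatenated under both orders.
Write $\succ$ for the reverse of an alphabet order $\prec$.

\begin{lemma}\label{lem:seed}
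Let $\mathtt a\prec\mathtt b\prec\#$.
There is a constant $C\ge1$ such that $v(F_\kappa\#,\prec)\le C$ and $v(F_\kappa\#,\succ)=\kappa/2+2$ for all even $\kappa\ge6$.
\end{lemma}
\begin{proof}
For the first claim, use Lemma~\ref{lem:fib} and apply Lemma~\ref{lem:cutmul} with $w=w'=F_\kappa$, $k=1$ and a single segment.
Under $\succ$, the letter $\#$ is the smallest and $\mathtt b$ precedes $\mathtt a$.
So the second claim follows from Lemmas~\ref{lem:sum} and~\ref{lem:fib}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbord}]
Let $q=\lfloor cm\rfloor$ for a small constant $c>0$, and take $m_0\ge1/c$.
Let $\kappa$ be the largest even integer with $f_\kappa\le n_\sigma/(18q)$.
Since $n_\sigma/q\ge n_\sigma/(cm)\ge1/c$, we can fix $c\le1/(20C)$ so small that $\kappa\ge160C$.
Moreover, $\kappa\in\Omega(\log(2n_\sigma/m))$.

Let $y$ be the concatenation of $q$ copies of $F_\kappa\#$ over disjoint alphabets, each ordered as in Lemma~\ref{lem:seed}.
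Each copy ends with a unique letter.
By Lemma~\ref{lem:sum}, $v(y,\prec)\le Cq$ and $v(y,\succ)=q(\kappa/2+2)$.
Under $\succ$, the intervals $I_1,I_3,I_5,\dots$ of $y$ are therefore at least $q\kappa/4$ pairwise disjoint leading intervals.

The alphabet of $y$ has $3q\le n$ letters, so $\rho\le9\log_\sigma n$ and $|\code(y)|=q(f_\kappa+1)\rho\le n$.
Let $w=1^e\,\code(y)$ have length $n$.
By Lemmas~\ref{lem:code} and~\ref{lem:basic}(3),
\[
 v(w,\prec)\le20Cq\le m\qquad\text{and}\qquad v(w,\succ)\ge q\kappa/4 .
\]
The difference is at least $q\kappa/8\in\Omega(m\log(2n_\sigma/m))$.
\end{proof}

Taking $m=\lfloor n_\sigma\rfloor$ shows that the additive alphabet-ordering sensitivity of lex-parse is $\Theta(n/\log_\sigma n)$.

\end{document}
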